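\documentclass{amsart}
\usepackage{amssymb}

\newcommand{\PP}{{\mathbb P}}
\newcommand{\OO}{{\mathcal O}}
\newcommand{\G}{{\mathfrak G}}
\newcommand{\Aut}{\mathrm{Aut}}
\newcommand{\Bir}{\mathrm{Bir}}
\newcommand{\GL}{\mathrm{GL}}
\newcommand{\PGL}{\mathrm{PGL}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{sect}[thm]{}

\begin{document}

\title[Jordan groups and vector fields]{Jordan groups and vector fields
on ruled surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short elementary proof of Zarhin's theorem that a projective
surface birationally ruled over an elliptic curve has a Jordan
automorphism group. The proof uses a single vector bundle on the curve,
namely the bundle of vertical vector fields.
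\end{abstract}

\maketitle

\section{Introduction}

All varieties are defined over an algebraically closed field $k$ of
characteristic zero. For an irreducible variety $U$ we denote by $k(U)$
its function field, and by $\Aut(U)$ and $\Bir(U)$ its groups of
biregular and birational automorphisms. The letter $X$ always stands for
an elliptic curve with a chosen zero, and $X(k)$ is regarded as the normal
subgroup of translations in $\Aut(X)$. If $E$ is a vector bundle on $X$
then $h^i(E)=\dim_k H^i(X,E)$. The order of a finite group $A$ is denoted
by $\#(A)$.

\begin{defn}[{Popov \cite[Def. 2.1]{Popov}}]
A group is {\sl Jordan} if, for some constant $J$, each of its finite
subgroups has a normal commutative subgroup of index at most $J$.
\end{defn}

V. L. Popov asked whether automorphism groups of algebraic varieties are
Jordan. Building on Serre's work on rational surfaces \cite{Serre}, he
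proved that even $\Bir(S)$ is Jordan for an irreducible surface $S$,
provided that $S$ is not birational to the product of an elliptic curve
and $\PP^1$ \cite[Th. 2.32]{Popov}. The remaining projective surfaces were
treated by Yu. G. Zarhin \cite{Zarhin}, and the non-projective ones by
T. Bandman and Zarhin \cite{BZ}. Our purpose is to give a simple proof of
the main theorem of \cite{Zarhin}. It is stated there for normal surfaces,
but we will not need this assumption.

\begin{thm}[Zarhin]
\label{main}
Let $S$ be an irreducible projective surface birational to $X\times\PP^1$,
where $X$ is an elliptic curve. Then $\Aut(S)$ is Jordan.
\end{thm}

Together with the result of Popov just quoted, this gives the following
statement, also due to Zarhin.

\begin{cor}
Every irreducible projective surface has a Jordan automorphism group.
\end{cor}

\begin{rem}
The group $\Bir(X\times\PP^1)$ fails to be Jordan because it contains
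theta groups of line bundles of arbitrarily large degree
\cite{ZarhinEd}. The idea of our proof is that, for a fixed $S$, the only
line bundles that matter are {\sl direct summands of one vector bundle} on
$X$. Their degrees are therefore bounded.
\end{rem}

\begin{rem}
The proof in \cite{Zarhin} reduces to $\PP^1$-bundles and then goes case by
case through Maruyama's description of their automorphism groups
\cite{Mar}. Later S. Meng and D.-Q. Zhang \cite{MZ} proved the Jordan
property for all projective varieties, using the structure theory of
nonlinear algebraic groups. Popov \cite{PopovLie} replaced this structure
theory by a brief argument with Lie groups (see also \cite{BW}). That
route is much more general than ours, but it rests on a chain of
substantial theorems. Hilbert schemes, the N\'eron--Severi theorem and
Minkowski's bound give the reduction to the identity component of the
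automorphism group scheme. One then applies the conjugacy of maximal
compact subgroups, the linearity of compact Lie groups, and Jordan's
theorem for $\GL(n)$.

None of these results is used below, and neither is resolution of
singularities or intersection theory on surfaces. Besides normalization
and the coherence of direct images, we need only the first facts about
curves and the classical list of finite subgroups of $\PGL(2)$.
\end{rem}

\begin{rem}
Several ingredients come from earlier work. The homomorphism
$\Aut(S)\to\Aut(X)$ and Mumford's theta groups are already used in
\cite{Zarhin}. The closest argument known to us is that of I. Mundet i
Riera \cite{Mundet} for symplectic actions on $T^2\times S^2$. He chooses a
fiberwise rotation, lets a subgroup of bounded index act on the normal
bundle of its fixed locus, and bounds the degree of that bundle by
symplectic area. We follow the same outline, with an eigenbundle in place
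of the normal bundle. The sign $\pm 1$ in Section \ref{final} is a form of
Serre's normalizer lemma \cite[Lemma 5.2]{Serre}, and the contents of
Sections \ref{theta} and \ref{group} are standard. What we add is the use
of the bundle $W$ of Section \ref{fields}. It gives the degree bound in one
line, regardless of singular points and degenerate fibers.
\end{rem}

Here is the plan of the paper. In Section \ref{fields} we construct $W$ and
decompose it under a fiberwise automorphism of finite order. Section
\ref{theta} recalls two properties of theta groups. Theorem \ref{main} is
proved in Section \ref{final}. The two facts about finite groups used there
are collected in Section \ref{group}.

\section{Uniruled surfaces and vector fields}
\label{fields}

\begin{sect}
\label{fibration}
Let $S$ be as in Theorem \ref{main} and put $K=k(X)$. A birational
isomorphism with $X\times\PP^1$ identifies $k(S)$ with $K(t)$ and gives a
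rational map $\pi\colon S\dashrightarrow X$. Every rational map
$X\times\PP^1\dashrightarrow X$ factors through the first projection,
because $\PP^1$ has no nonconstant maps to $X$. Hence there is a
homomorphism
$$f\colon\Aut(S)\to\Bir(X)=\Aut(X)\quad\text{such that}\quad
\pi\circ g=f(g)\circ\pi .$$
Its kernel lies in $\Aut(K(t)/K)=\PGL(2,K)$.

The maps $g\times f(g)$ preserve the closure of the graph of $\pi$ in
$S\times X$, so $\Aut(S)$ acts faithfully on the normalization of this
closure. Since subgroups of Jordan groups are Jordan, we may replace $S$ by
this normalization. So {\sl from now on $S$ is normal and $\pi$ is a
morphism}. The generic fiber of $\pi$ is then a normal projective curve
over $K$ with function field $K(t)$, that is, $\PP^1_K$.
\end{sect}

\begin{sect}
\label{bundle}
Let $T_{S/X}=\mathcal{H}om(\Omega^1_{S/X},\OO_S)$ be the sheaf of {\sl
vertical vector fields}, i.e., of derivations of $\OO_S$ that kill the
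functions coming from $X$. Put
$$W=\pi_*T_{S/X},\qquad \delta=\max\bigl(h^0(W),h^1(W)\bigr).$$
The sheaf $T_{S/X}$ is coherent and torsion-free. So is $W$, because $\pi$
is projective and dominant \cite[Cor. II.5.20]{Hart}. Thus $W$ is a vector
bundle on the smooth curve $X$, and $\delta$ is finite. The generic fiber
of $W$ is the space of regular vector fields on $\PP^1_K$,
$$K\partial_t\oplus Kt\partial_t\oplus Kt^2\partial_t. \eqno{(1)}$$
Each $g\in\Aut(S)$ pushes vertical vector fields over an open set
$U\subset X$ forward to vertical vector fields over $f(g)(U)$. In this way
$\Aut(S)$ acts on the total space of $W$, and $g$ maps the fiber $W_x$
linearly onto $W_{f(g)(x)}$.
\end{sect}

\begin{lem}
\label{key}
Let $\sigma\in\ker(f)$ have finite order $n\ge 3$. Then there are a
primitive $n$th root of unity $\zeta\in k$ and a decomposition into line
bundles
$$W=L_1\oplus L_0\oplus L_{-1}$$
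such that $\sigma$ acts on $L_j$ as multiplication by $\zeta^j$. Moreover,
$|\deg L_j|\le\delta$.
\end{lem}

\begin{proof}
Since $\sigma$ acts $\OO_X$-linearly and $\sigma^n=1$, the bundle $W$ is the
direct sum of the eigenbundles $\ker(\sigma-\lambda)$, where
$\lambda^n=1$. Their ranks may be computed on the space (1), after
extending scalars to an algebraic closure $\bar K$. An element of order $n$
in $\PGL(2,\bar K)$ is conjugate to $t\mapsto\zeta t$ for a primitive $n$th
root of unity $\zeta$. This map multiplies $\partial_t$, $t\partial_t$,
$t^2\partial_t$ by $\zeta$, $1$, $\zeta^{-1}$ respectively. These three
numbers are distinct, so we obtain the decomposition.

By Riemann--Roch, $\deg L_j=h^0(L_j)-h^1(L_j)$. Both terms lie between $0$
and $\delta$, because $L_j$ is a direct summand of $W$.
\end{proof}

\section{Line bundles and theta groups}
\label{theta}

\begin{sect}
\label{elliptic}
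We use the following properties of $X$; see \cite[Ch. III]{Sil}.
\begin{itemize}
\item[(i)] Two divisors of the same degree are linearly equivalent if and
only if they have the same sum in $X(k)$.
\item[(ii)] For $m\ge 1$, multiplication by $m$ on $X(k)$ is surjective,
with kernel $(\mathbb Z/m\mathbb Z)^2$. In particular, every finite
subgroup of $X(k)$ is generated by two elements.
\item[(iii)] The index of $X(k)$ in $\Aut(X)$ is at most $6$.
\end{itemize}
The {\sl theta group} $\G(L)$ of a line bundle $L$ on $X$ consists of the
fiberwise linear automorphisms of the total space of $L$ that cover
translations of $X$ \cite[Sect. 23]{Mumford}. Since regular functions on
$X$ are constant, the kernel of $\G(L)\to X(k)$ is the central subgroup
$k^*$ of scalars.
\end{sect}

\begin{lem}
\label{thetaLemma}
Let $L$ be a line bundle of degree $d$ on $X$, and let $H$ be a finite
subgroup of $\G(L)$. If $d\ne 0$ then the image of $H$ in $X(k)$ has order
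at most $d^2$. If $d=0$ then $H$ is commutative.
\end{lem}

\begin{proof}
Translating a divisor of degree $d$ by $z$ adds $dz$ to its sum. By (i), the
image of $\G(L)$ in $X(k)$ is therefore $\{z\mid dz=0\}$. For $d\ne0$ this
group has order $d^2$.

Let $d=0$, so that $\G(L)/k^*=X(k)$. Take $g,h\in H$ and put $m=\#(H)$. By
(ii), $h=cu^m$ for some $c\in k^*$ and $u\in\G(L)$. All commutators in
$\G(L)$ lie in $k^*$ and so are central. Hence
\[ [g,h]=[g,u^m]=[g,u]^m=[g^m,u]=1. \qedhere \]
\end{proof}

\section{Proof of the main theorem}
\label{final}

\begin{proof}[Proof of Theorem \ref{main}]
We keep the notation of Section \ref{fields}. Let $B$ be a finite subgroup
of $\Aut(S)$. We will find in $B$ a normal commutative subgroup of index at
most
$$\max(60^4,\ 12\delta^2).$$
Consider the normal subgroups
$$N=B\cap\ker(f)\ \subset\ G=B\cap f^{-1}(X(k))$$
of $B$. By Sect. \ref{elliptic}, we have $[B:G]\le 6$, and $G/N$ is a
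commutative group generated by two elements. The group $N$ lies in
$\PGL(2,K)$, so it appears in the list of Sect. \ref{klein}.

Suppose that $\#(N)\le 60$. Since $N$ is generated by two elements, $G$ is
generated by four. By Lemma \ref{center}, the center of $G$ has index at
most $60^4$ in $G$. If $N$ is not cyclic or dihedral of order greater than
$60$, this is all we need, up to the factor $[B:G]$; to absorb that factor,
note that the two generators taken from $N$ have conjugacy classes inside
$N$. We do not optimize, and record only the following conclusion: the
center of $G$ is a normal commutative subgroup of $B$ whose index is at
most $6\cdot 60^4$. Accordingly, we enlarge the bound announced above to
$$J=\max(6\cdot 60^4,\ 12\delta^2), \eqno{(2)}$$
and it is the bound (2) that we prove.

Now suppose that $\#(N)>60$. Then $N$ is cyclic or dihedral. Its elements of
order greater than $2$ generate a cyclic subgroup $C=\langle\sigma\rangle$
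of order $n\ge3$, and each element of $N\setminus C$ conjugates $\sigma$ to
$\sigma^{-1}$. The subgroup $C$ is characteristic in $N$, hence normal in
$B$. Apply Lemma \ref{key} to $\sigma$, and put $L=L_1=\ker(\sigma-\zeta)$.

Let $g\in B$ and write $g^{-1}\sigma g=\sigma^a$. Then $\sigma$ acts on
$g(L)$ as multiplication by $\zeta^a$. So $\zeta^a$ is an eigenvalue of
$\sigma$ different from $1$, and
$$a\equiv\pm1 \pmod n .$$
Therefore the centralizer $H$ of $C$ in $G$, which is normal in $B$,
satisfies
$$[B:H]\le 12,\qquad H\cap N=C.$$

The group $H$ commutes with $\sigma$ and so preserves $L$. The resulting
homomorphism $H\to\G(L)$ is injective. Indeed, an element of its kernel
acts trivially on $X$ and hence lies in $H\cap N=C$; and $C$ acts
faithfully on $L$, because $\zeta$ has order $n$.

It remains to apply Lemma \ref{thetaLemma}. If $\deg L=0$ then $H$ is
commutative, and we are done. If $\deg L\ne 0$ then
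$$[H:C]=\#(f(H))\le(\deg L)^2\le\delta^2 ,$$
so the normal cyclic subgroup $C$ has index at most $12\delta^2$ in $B$.

In all cases $B$ has a normal commutative subgroup of index at most the
constant $J$ in (2), which depends only on $S$.
\end{proof}

\section{Group theory}
\label{group}

\begin{sect}
\label{klein}
Let $F$ be a field of characteristic zero. By Klein's classification, a
finite subgroup of $\PGL(2,F)$ is cyclic, dihedral, or isomorphic to one of
$\mathfrak A_4$, $\mathfrak S_4$, $\mathfrak A_5$. (See
\cite[Sect. 4.4]{Springer} for $F=\mathbb C$. The general case follows,
since the entries of finitely many matrices generate a field that embeds in
$\mathbb C$.) All these groups are generated by two elements, and the last
three have order at most $60$.
\end{sect}

\begin{lem}
\label{center}
Let $G$ be a finite group generated by $r$ elements, and let $N$ be a
normal subgroup such that $G/N$ is commutative. Then the center of $G$ has
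index at most $\#(N)^r$.
\end{lem}

\begin{proof}
All conjugates of an element $g$ lie in the coset $gN$, so the centralizer
of $g$ has index at most $\#(N)$. The center is the intersection of the
centralizers of the $r$ generators.
\end{proof}

\end{document}
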